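\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{float}

\title{Standard isotrivial fibrations with $p_g=q=1$ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{teo}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Kl}{\mathrm{PSL}_2(\mathbb{F}_7)}
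\newcommand{\PSU}{\mathrm{PSU}_3(3)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be the minimal desingularization of $T=(C\times F)/G$, where the finite group $G$ acts faithfully on each of the curves $C$ and $F$. Mistretta and Polizzi classified the complex surfaces of general type of this form with $p_g=q=1$ which are minimal and for which $T$ has a singularity worse than a rational double point. We remove both the minimality assumption and the assumption on the characteristic. There are $23$ cases in characteristic $0$ and in characteristic $p\geq 11$. We determine which of them survive in characteristics $2,3,5,7$, and we show that exactly $28$ further cases appear, $16$ of them wildly ramified. The largest group that occurs is the unitary group of order $6048$.
\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq0$. A \emph{standard isotrivial fibration} is the minimal desingularization $S$ of a quotient $T=(C\times F)/G$, where $G$ is a finite group acting faithfully on two smooth projective curves $C$, $F$ and diagonally on their product.

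Over $\mC$, those of general type with $p_g=q=1$ were classified by Carnovale and Polizzi \cite{CarPol} when $T$ is smooth, and by Polizzi \cite{Pol09} when $T$ has only rational double points (RDPs). Mistretta and Polizzi \cite{MP10} treated worse singularities under the assumption that $S$ is minimal, and found fifteen cases. They also gave two non minimal examples and left the non minimal classification open, for lack of a lower bound on $K_S^2$. The fibres containing $(-1)$-curves are studied in \cite{Pol10}, and a minimality criterion is given in \cite{Fa26}. For quasi-\'etale actions exchanging the two factors, irregular surfaces of general type are always minimal, and the classification is in \cite{FrPi}. All these papers work over $\mC$.

Here we prove the theorem of Mistretta and Polizzi without minimality and in every characteristic, allowing wild group actions. We write $q(S)$ for the dimension of the Albanese variety and $\hS$ for the minimal model. We assume $\chi(\mO_S)=q(S)=1$. This follows from $p_g=q=1$, and in our situation it is equivalent to it with a single exception (Remark \ref{pg}). Since $q(S)=g(C/G)+g(F/G)$, we may suppose that $E:=C/G$ is elliptic and $F/G\cong\mP^1$.

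Each branch point of $C\to E$ has a \emph{type}, named after the order of its inertia group. The tame types $2,3,4,6,6',7,8$ are defined in Table \ref{types}, which also gives the singularities of $T$. The wild types are denoted by the letter $w$ and are defined in Sections \ref{p5} and \ref{p3}.

\begin{teo}
Let $S\to T=(C\times F)/G$ be a standard isotrivial fibration of general type over $k$ with $\chi(\mO_S)=q(S)=1$, and suppose that some singular point of $T$ is not a RDP. Then $S$ belongs either to a case of Table \emph{\ref{T1}} for which $p$ is not excluded, or to a case of Table \emph{\ref{T2}} with the given $p$. All these cases occur. In the wild cases, marked with $*$, the surface $S$ is not minimal.
\end{teo}

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$K_S^2$ & $K_{\hS}^2$ & $g(F)$ & $g(C)$ & $G$ & Branch types & Excluded $p$\\ \hline\hline
$5$&$5$&$3$&$3$&$\cS_3$&$(3)$&$3$\\
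$5$&$5$&$3$&$5$&$D_{4,3,-1}$&$(3)$&$2,3$\\
$5$&$5$&$3$&$5$&$D_6$&$(3)$&$2,3$\\
$5$&$5$&$3$&$9$&$D_{2,12,5}$&$(3)$&$2,3$\\
$5$&$5$&$3$&$9$&$\cS_4$&$(3)$&$2,3$\\
$5$&$5$&$3$&$17$&$\mZ_2\times\cS_4$&$(3)$&$2,3$\\
$5$&$5$&$3$&$33$&$\cS_3\ltimes(\mZ_4)^2$&$(3)$&$2,3$\\
$5$&$5$&$3$&$57$&$\Kl$&$(3)$&$3$\\ \hline
$3$&$3$&$2$&$11$&$G(24,8)$&$(6)$&$2,3$\\
$3$&$3$&$2$&$21$&$\GL_2(\mF_3)$&$(6)$&$2,3$\\ \hline
$2$&$2$&$2$&$7$&$D_{2,8,3}$&$(4)$&$2$\\
$2$&$2$&$2$&$10$&$\SL_2(\mF_3)$&$(4)$&$2$\\
$2$&$2$&$2$&$3$&$\cS_3$&$(3)$&$3$\\
$2$&$2$&$2$&$5$&$D_{4,3,-1}$&$(3)$&$2,3$\\
$2$&$2$&$2$&$5$&$D_6$&$(3)$&$2,3$\\ \hline
$2$&$3$&$3$&$19$&$\mZ_3\ltimes(\mZ_4)^2$&$(4)$&$2$\\
$1$&$3$&$3$&$10$&$D_{3,7,2}$&$(7)$&$7$\\
$1$&$3$&$3$&$73$&$\Kl$&$(7)$&$2,7$\\ \hline
$0$&$3$&$2$&$17$&$G(24,8)$&$(2,6')$&$2,3$\\
$0$&$3$&$2$&$34$&$\GL_2(\mF_3)$&$(2,8)$&$2$\\
$-4$&$2$&$2$&$21$&$G(24,8)$&$(6',6')$&$2,3$\\
$-4$&$2$&$2$&$15$&$D_{2,8,3}$&$(8,8)$&$2$\\
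$-4$&$2$&$2$&$43$&$\GL_2(\mF_3)$&$(8,8)$&$2$\\ \hline
\end{tabular}
\caption{The $23$ cases that occur in characteristic $0$.}\label{T1}
\end{table}

\begin{table}[H]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$p$ & $K_S^2$ & $K_{\hS}^2$ & $g(F)$ & $G$ & Branch types & $g(C)$, respectively\\ \hline\hline
$3$&$1$&$3$&$3$&$\PSU$&$(7);\ (8)$&$2593;\ 2647$\\
$3$&$*$&$3$&$3$&$\PSU$&$(w_{24});\ (w_{108});\ (w_{216});\ (w'_{216})$&$3907;\ 3893;\ 3459;\ 4131$\\ \hline
$5$&$3$&$3$&$2$&$\SL_2(\mF_5)$&$(6)$&$51$\\
$5$&$*$&$2$&$2$&$\SL_2(\mF_5)$&$(w_{10});\ (w_{20});\ (w'_{20})$&$103;\ 82;\ 130$\\
$5$&$*$&$3$&$2$&$\SL_2(\mF_5)$&$(w''_{20})$&$82$\\ \hline
$5$&$2$&$2$&$2$&$\Gamma_5$&$(3);\ (4)$&$81;\ 91$\\
$5$&$*$&$2$&$2$&$\Gamma_5$&$(w_{10});\ (w_{20});\ (w'_{20})$&$205;\ 163;\ 259$\\
$5$&$*$&$3$&$2$&$\Gamma_5$&$(w''_{20})$&$163$\\
$5$&$0$&$3$&$2$&$\Gamma_5$&$(2,6');\ (2,8)$&$161;\ 166$\\
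$5$&$*$&$3$&$2$&$\Gamma_5$&$(2,w_{40})$&$202$\\
$5$&$-4$&$2$&$2$&$\Gamma_5$&$(6',6');\ (6',8);\ (8,8)$&$201;\ 206;\ 211$\\
$5$&$*$&$2$&$2$&$\Gamma_5$&$(6',w_{40});\ (8,w_{40});\ (w_{40},w_{40})$&$242;\ 247;\ 283$\\ \hline
$7$&$5$&$5$&$3$&$\mZ_2\times\Kl$&$(3)$&$113$\\
$7$&$5$&$5$&$3$&$\Gamma_7$&$(3)$&$225$\\ \hline
\end{tabular}
\caption{The $28$ cases that occur only in positive characteristic.}\label{T2}
\end{table}

Over $\mC$, the first seventeen rows of Table \ref{T1} are due to Mistretta and Polizzi, and we use their results for $K_S^2\geq 2$. Like theirs, our theorem lists groups and numerical data, and does not count families. In the wild cases we describe the singular fibres of $\hS$, and we do not resolve the singularities of $T$.

The proof does not enumerate singularities. We write $\chi(\mO_S)$ as a sum of base change conductors, and we bound each of them from below in terms of the tame part of the inertia group (Proposition \ref{key}). This gives $g(F)\leq3$ and at most two branch points, whatever $K_S^2$ and $p$ are. When $p$ divides $|G|$, generating vectors no longer decide whether a cover exists. We then use formal patching and, in characteristic $3$, an explicit family of Hermitian quartics.

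\medskip
\noindent\textbf{Notations and conventions.} We put $g=g(F)$ and $W=H^0(F,\omega_F)$, and $\iota$ is the hyperelliptic involution. As in \cite{MP10}, $D_n$ is dihedral of order $2n$, $D_{a,b,r}=\la x,y\mid x^a=y^b=1,\ xyx^{-1}=y^r\ra$, and $G(24,8)$ is the automorphism group of the complex curve $y^2=x^6+1$. The group $\cS_3\ltimes(\mZ_4)^2$ consists of the monomial automorphisms of the Fermat quartic. In characteristic $3$ the full automorphism group of this quartic is the simple group $\PSU$ of order $6048$. For $p=5,7$ we denote by $\Gamma_p$ the automorphism group of $y^2=x^p-x$ in characteristic $p$; it satisfies $\Gamma_p/\la\iota\ra=\PGL_2(\mF_p)$, see \cite{Ro70}. Galois covers are connected.

\section{Preliminaries on Galois covers}

Fix compatible primitive roots of unity $\zeta_n$, for $n$ prime to $p$. Completing a $G$-cover at a branch point $b$ gives a Galois extension $L$ of $K=k((t))$. We put $R=k[[t]]$ and normalize the valuation by $v(t)=1$. The inertia group is
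\[
I=\mathrm{Gal}(L/K)=\la\ell\ra\ltimes P,
\]
where $P$ is a $p$-group and the order $n$ of $\ell$ is prime to $p$. We normalize $\ell$ by $\ell^*\tau=\zeta_n\tau$, where $\tau=t^{1/n}$. The element $\ell=\ell_b$ is well defined up to conjugacy. We call it the \emph{monodromy} at $b$, also when $b$ is wild, that is, when $P\neq1$.

We use Grothendieck's results \cite[XIII]{SGA1} in the following form. A tame cover deforms along any deformation of its pointed base, and in particular it lifts to characteristic $0$. So if a tame $G$-cover of an elliptic curve has one branch point, then $G=\la h_1,h_2\ra$ with $[h_1,h_2]=\ell$. If $p\nmid|G|$, the same $G$-covers, with the same monodromies, exist over $k$ and over $\mC$.

\begin{lemma}\label{ab}
Let $C\to E$ be a $G$-cover of an elliptic curve. Then $\prod_b\ell_b\in[G,G]$. Moreover, the quotient of $G$ by the normal subgroup generated by the inertia groups is abelian, with cyclic $p$-part.
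\end{lemma}
\begin{proof}
By Kummer theory every character $G\to k^*$ is trivial on $\prod\ell_b$. The class of this product in $G/[G,G]$ has order prime to $p$, so it is trivial. The quotient in the second statement is the group of an \'etale cover of $E$.
\end{proof}

By spreading out and specializing, the occurrence of a case in our tables depends only on $p$. So in existence statements we are free to enlarge $k$. The next result is a standard application of formal patching, in the style of Harbater.

\begin{proposition}\label{patch}
Let $H\subseteq G$ and let $D\to\mP^1$ be an $H$-cover.
\begin{itemize}
\item[$(a)$] Assume that $G=\la H,h_2\ra$ and that $D$ has two tame branch points with monodromies $h_1$ and $h_2h_1^{-1}h_2^{-1}$. Then there is a $G$-cover of an elliptic curve whose ramified local extensions are those of $D$ at its other branch points.
\item[$(b)$] Assume that $G=\la H,G_0\ra$, that a $G_0$-cover of an elliptic curve has a tame branch point with monodromy $\ell$, and that $D$ has a tame branch point with monodromy $\ell^{-1}$. Then there is a $G$-cover of an elliptic curve whose ramified local extensions are those of the two covers at their other branch points.
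\end{itemize}
\end{proposition}
\begin{proof}
Induce the covers to $G$ and glue the fibres over the two chosen points, in case $(a)$ by means of $h_2$. We obtain a connected nodal $G$-curve whose quotient has arithmetic genus $1$. The stabilizer of a node has order prime to $p$ and acts on the two branches by inverse characters. Equivariant deformations over $k[[s]]$ of the complete local rings at the nodes and at the ramification points extend to a global equivariant deformation (\cite{HaSt99}, \cite{BeMa05}). Choose $xy=s$ at the nodes and the trivial deformation elsewhere, and take the geometric generic fibre.
\end{proof}

\begin{corollary}\label{cons}
\begin{itemize}
\item[$(i)$] If $G=\la h_1,h_2\ra$ is nonabelian and $\la h_1,h_2h_1h_2^{-1}\ra$ has order prime to $p$, there is a tame $G$-cover of an elliptic curve with one branch point, whose monodromy is any one of $[h_1,h_2]^{\pm1}$.
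\item[$(ii)$] In a $G_0$-cover of an elliptic curve, a tame branch point can be replaced by any local extension $L/K$ with the same monodromy. The group becomes $\la G_0,I\ra$, taken in any finite group containing $G_0$ and $I$.
\end{itemize}
\end{corollary}
\begin{proof}
For $(i)$ apply $(a)$ to a cover of $\mP^1$ with three branch points. Replacing $h_2$ by $h_2^{-1}$ inverts the class of the commutator. For $(ii)$ apply $(b)$ to the Katz--Gabber cover \cite{Ka86}. This is an $I$-cover of $\mP^1$ with two branch points, inducing $L/K$ at one of them and tame at the other.
\end{proof}

\begin{lemma}\label{sym}
Let $C\to E$ be a tame $\Kl$-cover of an elliptic curve, branched only at the origin, with monodromy of order $7$. Then $-1_E$ lifts to an involution of $C$ commuting with $\Kl$.
\end{lemma}
\begin{proof}
We may lift to $\mC$. There $-1_E$ changes the generators $(h_1,h_2)$ into $(h_1^{-1},h_2^{-1})$. Represent them in $\SL_2(\mF_7)$. The matrix $h_1h_2-h_2h_1$ has determinant $2-\mathrm{tr}[h_1,h_2]\neq0$ and conjugates each $h_i$ to its inverse. The resulting automorphism of $\Kl$ preserves the class of the monodromy. So it is inner, because outer automorphisms exchange the two classes of order $7$. Hence $-1_E$ has a lift commuting with the group. Its square is central, hence trivial.
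\end{proof}

\section{Automorphisms of curves of small age}

Let $\ell$ be an automorphism of $F$ of order $n$ prime to $p$, where $g\geq2$. Let $g'$ be the genus of $F/\la\ell\ra$ and let $n_1,\dots,n_r$ be the branching indices; note that $r\neq1$. At a point over the $i$-th branch point, $\ell^{q_in/n_i}$ multiplies a local parameter by $\zeta_{n_i}$ for a unique $q_i$ with $0<q_i<n_i$. The \emph{type} of $\ell$ is $(g'\mid q_1/n_1,\dots,q_r/n_r)$, and $\sum q_i/n_i$ is an integer. Over a tame branch point with monodromy $\ell$, the singularities of $T$ are the points $\frac1{n_i}(1,q_i)$.

\begin{definition}
For $0\leq j<n$ let $W_j\subseteq W$ be the $\zeta_n^j$-eigenspace of $\ell^*$. The \emph{exponents} of $\ell$ are the numbers $j/n$, with multiplicities $\dim W_j$. The \emph{age} $a(\ell)$ is their sum.
\end{definition}

We have $\dim W_0=g'$, and the Chevalley--Weil formula gives $\dim W_j=g'-1+\sum_i\{-jq_i/n_i\}$ for $j\neq0$. Summing over $j$ yields the classical expression
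\begin{equation}\label{age}
a(\ell)=\frac{g-g'}2-\sum_{i=1}^r s(q_i,n_i),
\end{equation}
where $s(q,m)$ is the Dedekind sum. Recall that $|s(q,m)|\leq s(1,m)=(m-1)(m-2)/(12m)$.

The types we need are named in Table \ref{types}. Its last two columns are explained in Section \ref{fib}.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$g$&Name&Type&Exponents&Age&$e_b$ on $S$&$e_b$ on $\hS$\\ \hline\hline
$2$&$2$&$(1\mid\frac12,\frac12)$&$0,\frac12$&$\frac12$&$4$&$4$\\
$2$&$6'$&$(0\mid\frac16,\frac16,\frac23)$&$\frac16,\frac13$&$\frac12$&$8$&$5$\\
$2$&$8$&$(0\mid\frac18,\frac38,\frac12)$&$\frac18,\frac38$&$\frac12$&$8$&$5$\\
$2$&$3$&$(0\mid\frac13,\frac13,\frac23,\frac23)$&$\frac13,\frac23$&$1$&$10$&$10$\\
$2$&$4$&$(0\mid\frac12,\frac12,\frac14,\frac34)$&$\frac14,\frac34$&$1$&$10$&$10$\\
$2$&$6$&$(0\mid\frac12,\frac12,\frac13,\frac23)$&$\frac16,\frac56$&$1$&$9$&$9$\\ \hline
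$3$&$3$&$(1\mid\frac13,\frac23)$&$0,\frac13,\frac23$&$1$&$7$&$7$\\
$3$&$4$&$(0\mid\frac14,\frac14,\frac14,\frac14)$&$\frac14,\frac14,\frac12$&$1$&$10$&$9$\\
$3$&$7$&$(0\mid\frac17,\frac27,\frac47)$&$\frac17,\frac27,\frac47$&$1$&$11$&$9$\\
$3$&$8$&$(0\mid\frac18,\frac58,\frac14)$&$\frac18,\frac14,\frac58$&$1$&$11$&$9$\\ \hline
\end{tabular}
\caption{Tame types.}\label{types}
\end{table}

In genus $3$, types $4$, $7$ and $8$ force $F$ to be a plane quartic, with equation $z^4=f(x,y)$, $\;x^3y+y^3z+z^3x=0$ and $z^4=x^3y+xy^3$ respectively.

\begin{proposition}\label{small}
Assume $\ell\neq1$ and $a(\ell)\leq1$. Then $g\leq5$, and the following holds.
\begin{itemize}
\item[$(i)$] If $g=2$, then $\ell=\iota$, or $\ell$ is in Table \emph{\ref{types}}, or $(n,a(\ell))$ is one of $(5,\frac35)$, $(5,\frac45)$, $(10,\frac25)$, $(10,\frac45)$.
\item[$(ii)$] If $g\geq3$, then $a(\ell)\geq\frac12$, with equality only for a fixed point free involution.
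\item[$(iii)$] If $g\geq3$ and $a(\ell)=1$, there are three possibilities: $\ell$ is in Table \emph{\ref{types}}; or $g'\geq1$ and all $n_i$ equal $2$; or $p\neq2$, $F$ is hyperelliptic and $\ell$ is an odd permutation of its Weierstrass points.
\item[$(iv)$] If $g'=1$, then either $n$ is even and $r\in\{2,4\}$, or $g=3$ and $\ell$ has type $3$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose first $g'\geq1$. By \eqref{age} and the Riemann--Hurwitz formula,
\[
a(\ell)\geq\frac{(n-1)(g'-1)}2+\sum_i\Big(1-\frac1{n_i}\Big)\frac{3n-n_i+2}{12}\geq\frac{(n-1)(g'-1)}2+\frac{rn}8,
\]
and the last inequality is strict unless all $n_i$ equal $2$. So $(n,g',r)$ is $(2,1,2)$ or $(2,2,0)$, with age $\frac12$, or one of
\[
(2,1,4),\quad(2,2,2),\quad(2,3,0),\quad(3,2,0),\quad(4,1,2),\quad(3,1,2),
\]
with age $1$. Only in the last case is some $n_i$ different from $2$.

Suppose now $g'=0$. The age depends only on the type, so we may work over $\mC$. Take a $\la\ell\ra$-cover of an elliptic curve with $n$ branch points, all with monodromy $\ell$. The associated relatively minimal fibration has $\chi=n\,a(\ell)$ and Euler number at least $2gn$; see \eqref{chi}, \eqref{euler} and \eqref{lattice} below. The slope inequality \eqref{slope} gives $a(\ell)\geq g^2/(4g+2)$, so $g\leq4$.

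The statements are now read off from Appendix A. In genus $4$, age $1$ occurs only for $(0\mid\frac1{10},\frac1{10},\frac45)$ and $(0\mid\frac1{16},\frac7{16},\frac12)$. The curves are $y^2=x^{10}+1$ and $y^2=x^9-x$, and $\ell$ acts on the Weierstrass points as a cycle of length $10$ or $8$.
\end{proof}

\section{Standard isotrivial fibrations over an elliptic curve}\label{fib}

Let $h\colon C\to E$ be a $G$-cover of an elliptic curve, let $g\geq2$, and let $\alpha\colon\hS\to E$ be the relatively minimal model of $S\to E$. Let $\cJ$ be the N\'eron model of the Jacobian of the generic fibre, and put $V=(\mathrm{Lie}\,\cJ)^\vee$. The N\'eron mapping property gives an equivariant map $\cJ\times_EC\to\mathrm{Jac}(F)\times C$, hence an inclusion $W\otimes\mO_C\subseteq h^*V$.

At a branch point $b$, let $\Lambda$ be the completed stalk of $V$. The \emph{base change conductor} $c_b$ of Chai \cite{Cha00} is the valuation of the determinant of $W\otimes\mO_L\subseteq\Lambda\otimes\mO_L$. By \cite[Theorem 3.1]{LLR04}, the kernel and the cokernel of $R^1\alpha_*\mO_{\hS}\to V^\vee$ have the same length. Therefore
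\begin{equation}\label{chi}
\chi(\mO_S)=\deg V=\sum_bc_b.
\end{equation}
Let $N_b$ be the number of components of the fibre over $b$, and let $I_i$ be the lower ramification groups. Noether's formula and the formula for the Euler number of a fibration \cite{Do72} give
\begin{equation}\label{euler}
12\chi(\mO_S)-K_{\hS}^2=\sum_be_b,\qquad e_b=N_b-1+2\big(g-g(F/I)\big)+\mathrm{Sw}_b,
\end{equation}
where $\mathrm{Sw}_b=\sum_{i\geq1}\frac{|I_i|}{|I|}\big(2g-2g(F/I_i)\big)$. The same formula holds on $S$. The values in Table \ref{types} come from counting the components of the Hirzebruch--Jung strings and then contracting the $(-1)$-curves. For this, recall that the central component has genus $g'$ and self-intersection $-\sum q_i/n_i$, see \cite{Pol10}.

Since the generic fibre is smooth, Xiao's slope inequality holds in every characteristic \cite{SSZ18}:
\begin{equation}\label{slope}
K_{\hS}^2\geq(4-4/g)\,\chi(\mO_S).
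\end{equation}

Suppose that the g.c.d.\ of the multiplicities of the fibre over $b$ is prime to $p$. This is so if $b$ is tame, and also if $g=2$, by adjunction. Then $R^1\alpha_*\mO_{\hS}$ has no torsion at $b$ \cite{Ra70}, so $V=\alpha_*\omega_{\hS/E}$ near $b$. The map $C\times F\to T$ is \'etale in codimension $1$. Hence, if moreover the singularities of $T$ over $b$ are rational, we obtain
\begin{equation}\label{lattice}
\Lambda=(W\otimes\mathfrak D^{-1})^I,
\end{equation}
where $\mathfrak D$ is the different of $L/K$. For tame $b$ this reads $\Lambda=\bigoplus_j\tau^{-j}W_j\otimes R$, so that $c_b=a(\ell)$.

The tame formula is well known. The conductor for a $p$-group acting with weak ramification is computed in \cite{EHN}. We need an estimate valid for all inertia groups. Its proof compares $\mathrm{Lie}\,\cJ$ with a lattice of invariants, an idea found in \cite{Ed92} and \cite{ChKa}.

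\begin{proposition}\label{key}
At every branch point, $c_b-a(\ell)$ is an integer and
\[
c_b-a(\ell)\geq g(F/\la\ell\ra)-g(F/I).
\]
In particular $c_b>0$. If $F/I$ is rational, then $W\subseteq\Lambda\otimes\mathfrak m_L$.
\end{proposition}
\begin{proof}
We have $\Lambda^\vee\subseteq(W^\vee\otimes\mO_L)^I$. The reduction $\Lambda^\vee\to W^\vee$ modulo $\mathfrak m_L$ is induced by the differential of $\cJ_b^0\to\mathrm{Jac}(F)$. The image of this homomorphism is an abelian subvariety fixed pointwise by $I$. So the image of $\Lambda^\vee\to W^\vee$ has dimension at most $g(F/I)$. This proves the last statement.

As $P$ is a normal $p$-subgroup with cyclic quotient, $I$ preserves a complete flag $U_1\subset\dots\subset U_g=W^\vee$, and $P$ acts trivially on its graded pieces. Put $M_i=\Lambda^\vee\cap(U_i\otimes L)$, which has rank $i$ by Galois descent. Then
\[
M_i/M_{i-1}=(U_i/U_{i-1})\otimes\tau^{j_i}t^{r_i}R,
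\]
where the $j_i/n$ are the exponents of $\ell$ and the $r_i$ are nonnegative integers. Hence $c_b=a(\ell)+\sum r_i$.

Exactly $g(F/\la\ell\ra)$ of the $j_i$ vanish. If $j_i=r_i=0$, some element of $\Lambda^\vee$ reduces to a vector in $U_i\setminus U_{i-1}$. By the first paragraph this happens for at most $g(F/I)$ indices, and the inequality follows. Finally, $a(\ell)>0$ if $\ell\neq1$, while $g>g(F/I)$ gives $c_b>0$ if $\ell=1$.
\end{proof}

\section{The case $\chi(\mO_S)=1$}

From now on $S$ satisfies the hypotheses of the Theorem. In particular $g\geq2$ and $\sum c_b=1$.

\begin{proposition}\label{structure}
We have $g\leq3$, and one of the following holds.
\begin{itemize}
\item[$(A)$] There is one branch point, and $\ell\in[G,G]$. Either $\ell$ has one of the types of age $1$ in Table \emph{\ref{types}}, or $g=2$, $\ell=\iota$ and the point is wild.
\item[$(B)$] $g=2$ and there are two branch points. Their monodromies have types in $\{2,6',8\}$, not both equal to $2$.
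\end{itemize}
Moreover $F/\la\ell\ra$ is rational at every wild branch point.
\end{proposition}
\begin{proof}
Suppose that $\ell=1$ at some branch point. By Proposition \ref{key} it is the only one, and $g(F/I)=g-1$. The Riemann--Hurwitz formula gives $|I|=p=2$. Moreover, either $g=3$ and $I$ acts freely on $F$, or $g=2$ and $I$ has one fixed point, with ramification break $1$. In the first case $T$ is smooth. In the second its only singularity is a double point \cite{Ar75}. It is rational, because a $p$-group acting on $F$ with break $1$ always produces rational singularities \cite{ObWe}. Both cases contradict our hypothesis.

So $\ell\neq1$ at every branch point. Proposition \ref{key} now gives $c_b=a(\ell)$ and $g(F/I)=g'$.

Assume $P\neq1$ and $g'\geq1$. Then $F/\la\ell\ra\to F/I$ is a separable map of degree $|P|$ between curves of the same genus. Thus $g'=1$ and the map is \'etale. The branch locus of $F\to F/\la\ell\ra$ is a union of its fibres, so $|P|$ divides $r$. By Proposition \ref{small}$(iv)$, $|P|=2$ and $\ell$ has type $(1\mid\frac13,\frac23)$. Then $P$ commutes with $\ell$ and exchanges two fixed points of $\ell$ with different rotation constants, which is absurd. This proves the last statement.

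It remains to solve $\sum a(\ell_b)=1$ by Proposition \ref{small}. We discard the solutions in which all points are tame and all $n_i$ equal $2$, since $T$ then has only nodes. A single monodromy lies in $[G,G]$ by Lemma \ref{ab}, so it is not an odd permutation of Weierstrass points. For the solution $\frac25+\frac35$ we have $p\neq2,5$ and $G=\mZ_{10}$ (Appendix B). The two monodromies have different orders, which contradicts Lemma \ref{ab}. Only $(A)$ and $(B)$ are left.
\end{proof}

\begin{lemma}\label{tame23}
If $g=2$ and $p\in\{2,3\}$, then $C\to E$ is tame.
\end{lemma}
\begin{proof}
Let $b$ be wild; we use Appendix B. If $p=2$, then $\ell$ has type $3$, so $\mathrm{Aut}(F)=D_6$ and $P=\la\iota\ra$. If $p=3$, then $P=\mZ_3$ has normalizer $D_6$, so $\ell=\iota$. In both cases $I\cong\mZ_6$, and $P$ acts on $F$ with break $1$ at its fixed points.

The break of a cyclic inertia group of order $np$ is divisible by $n$. Hence no point of $F$ is fixed by $I$, so the singularities of $T$ over $b$ are rational by \cite{ObWe}, and \eqref{lattice} applies. For the same reason the break of $L/K$ is at least $n$, so
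\[
v(\mathfrak D)\geq\frac{5+n(p-1)}6=1+\frac1n.
\]
The space $W_1$ contains a $P$-invariant vector $\omega\neq0$, and $\tau^{-1-n}\omega\in\Lambda$. Thus $c_b>1$, a contradiction.
\end{proof}

\section{The classification}

Conversely, take a $G$-curve $F$ of genus at least $2$ with $F/G\cong\mP^1$, and a $G$-cover $C\to E$ with $\sum c_b=1$. Then $\chi(\mO_S)=q(S)=1$, and $S$ is of general type by \eqref{slope}. The values of $K^2$ and $g(C)$ follow from \eqref{euler} and the Riemann--Hurwitz formula. So we must find the groups and the branch types allowed by Proposition \ref{structure}, and decide whether the covers exist.

The Riemann--Hurwitz formula also shows that, for $p\geq5$, the only curves of genus $2$ or $3$ with an automorphism of order $p$ are the curves $y^2=x^p-x$ with $p=5,7$. So we have five cases to consider. In Sections \ref{p7}--\ref{p2} we assume that $p$ divides $|G|$.

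\subsection{The case where $p$ does not divide $|G|$}\label{p0}

\begin{proposition}
If $p\nmid|G|$, the cases that occur are exactly those of Table \emph{\ref{T1}} with $p\nmid|G|$.
\end{proposition}
\begin{proof}
We may assume $k=\mC$. The types $3,4,6$ in genus $2$ and $3,4$ in genus $3$ have $K_S^2\geq2$. They are classified, without assuming minimality, in \cite[Section 5]{MP10}, and give the first sixteen rows.

$\bullet$ $g=3$, type $8$. Here $F$ is the Fermat quartic. The derived group $\mZ_3\ltimes(\mZ_4)^2$ of $\mathrm{Aut}(F)$ has no element of order $8$, so this case does not occur.

$\bullet$ $g=3$, type $7$. Here $F$ is the Klein quartic and $G$ is nonabelian, so $G=D_{3,7,2}$ or $\Kl$. Both have generating pairs with commutator of order $7$. For the second group take $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&-1\\-1&2\end{smallmatrix}\right)$, which have order $4$.

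$\bullet$ Case $(B)$. The inverse of an element of type $6'$ or $8$ has age $\frac32$, so $G$ is nonabelian by Lemma \ref{ab}. Type $6'$ forces $F\colon y^2=x^6+1$ and $G=G(24,8)$. Type $8$ forces $F\colon y^2=x^5-x$ and $G=D_{2,8,3}$ or $\GL_2(\mF_3)$. So $(6',8)$ does not occur. In $D_{2,8,3}$ the product of elements of types $2$ and $8$ is not in the derived group, which excludes $(2,8)$ for this group.

The other five cases are obtained from Proposition \ref{patch}$(b)$. We start from a $G_0$-cover with one branch point, of type $3$ or $4$, and attach a cover of $\mP^1$ with three branch points. For $\ell$ of type $6'$, take $G_0=\cS_3$ and the monodromies $(\ell,\ell,\ell^{-2})$ or $(\ell^3,\ell,\ell^2)$. For $\ell$ of type $8$, take $G_0=D_{2,8,3}$ or $\SL_2(\mF_3)$ and $(\ell,\ell,\ell^{-2})$. Finally take $G_0=\SL_2(\mF_3)$ and $(x,\ell,(x\ell)^{-1})$, where $x$ is a noncentral involution of $D_{2,8,3}$.
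\end{proof}

\subsection{The case $p=7$}\label{p7}

\begin{proposition}
If $p=7$, then $g=3$ and there is one branch point, tame of type $3$. The groups that occur are $\Kl$, $\mZ_2\times\Kl$ and $\Gamma_7$.
\end{proposition}
\begin{proof}
The curve $F\colon y^2=x^7-x$ is hyperelliptic, so Proposition \ref{structure} leaves only the tame type $3$. All elements of order $3$ of $\Gamma_7$ have this type. The automorphisms of $F$ are
\[
(x,y)\mapsto\Big(\frac{ax+b}{cx+d},\frac{ey}{(cx+d)^4}\Big),\qquad a,b,c,d\in\mF_7,\quad e^2=ad-bc\neq0.
\]
The character $e^3$ maps $\Gamma_7$ onto $\mZ_4$ with kernel $\Kl$. Since $\ell\in[G,G]$, the image of $G$ in $\PGL_2(\mF_7)$ is not in a Borel subgroup. Hence $G\supseteq\Kl$, and $G$ is one of the three groups.

Let $h_1\in\Kl$ be the involution $x\mapsto-1/x$. Its commutators with $x\mapsto x+2$ and with $x\mapsto3x+1$ have trace $-1$, hence order $3$. The first pair generates $\Kl$. The second generates $\PGL_2(\mF_7)$, as it produces elements of orders $6$ and $8$. Taking for $h_2$ the lifts of these two maps to $\Gamma_7$, we obtain all three groups. In each case $\la h_1,h_2h_1h_2^{-1}\ra\cong\cS_3$, so Corollary \ref{cons}$(i)$ applies.
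\end{proof}

\subsection{The case $p=5$}\label{p5}

Here $F$ is the curve $Y^2=X^5-X$. We have $\Gamma_5/\la\iota\ra\cong\cS_5$, and the preimage of $\cA_5$ is $\SL_2(\mF_5)$. The group $\Gamma_5$ contains $G(24,8)$ and $\GL_2(\mF_3)$. The stabilizer $B$ of the point at infinity consists of the maps $(X,Y)\mapsto(\zeta^2X+\gamma,\zeta Y)$ with $\zeta^8=1$ and $\gamma\in\mF_5$.

\begin{lemma}\label{wild5}
At a wild branch point the generic fibre has one of the equations below, where $\beta\in R^*$ and $m$ is the lower break of $P$. Conversely, these equations give the stated values of $c_b$ and $e_b$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|l|c|c|c|}
\hline
\emph{Name}&$n$&$m$&$(\mu,\nu)$&\emph{Equation}&$c_b$&$N_b$&$e_b$\\ \hline\hline
$w_{10}$&$2$&$2$&$(0,\frac12)$&$y^2=t(x^5-x)+\beta$&$1$&$3$&$10$\\
$w_{20}$&$4$&$2$&$(\frac12,\frac54)$&$y^2=x^5-t^2x+t^2\beta$&$1$&$5$&$10$\\
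$w'_{20}$&$4$&$6$&$(\frac12,\frac54)$&$y^2=x^5-t^2x+t\beta$&$1$&$1$&$10$\\
$w''_{20}$&$4$&$2$&$(\frac12,\frac74)$&$y^2=t(x^5-t^2x+t^2\beta)$&$1$&$4$&$9$\\
$w_{40}$&$8$&$2$&$(\frac14,\frac58)$&$y^2=x^5-tx+t\beta$&$\frac12$&$1$&$5$\\ \hline
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
We may assume $I\subseteq B$ and $\ell^*(X,Y)=(\zeta^2X,\zeta Y)$, so $n\in\{2,4,8\}$. Choose $\nu\in\frac1n\mZ$ such that $y=t^\nu Y$ is invariant, and choose $\mu\equiv2\nu$ modulo $\mZ$. By Artin--Schreier theory there is $u\in L$ on which $I$ acts as on $X$, and such that $f=u^5-u\in t^{-2\nu}K$ has valuation $-m/n$. In particular $m/n\equiv2\nu$ modulo $\mZ$. With $x=t^\mu(X-u)$, the generic fibre is
\[
y^2=t^{2\nu-5\mu}x^5-t^{2\nu-\mu}x+t^{2\nu}f.
\]

We have $\mathrm{Sw}_b=4m/n$, and $\sum e_b\leq10$ by \eqref{slope}. Hence $m/n\leq\frac32$. If $n=8$ there is a second fibre, which contributes at least $4$, so $m/n\leq\frac12$. In this case age $\frac12$ means $\nu\equiv\frac58$ or $\frac78$, and so $m/n=\frac14$ and $\nu\equiv\frac58$. We are left with the five equations of the table and with $y^2=t(x^5-t^2x+t\beta)$, which has $(\mu,\nu)=(\frac12,\frac74)$.

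Each equation defines a normal double cover of $\mP^1_R$. The lattice $\Lambda$ is contained in the one spanned by $dx/y$ and $x\,dx/y$, with equality exactly when this double cover has rational singularities. Thus $c_b\leq2\nu-3\mu$, with the same condition for equality.

The sixth equation has singularities $A_9+A_1$, so $c_b=2$ and it is excluded. The model $w_{10}$ has a fibre with two components and one point $A_1$. The model $w_{20}$ has an irreducible fibre and one point $A_4$. The models $w'_{20}$ and $w_{40}$ are regular, with irreducible fibre.

For $w''_{20}$ the branch curve has two infinitely near triple points at the origin, so the singularity is not rational. Hence $c_b<2$, and $c_b=1$ by Proposition \ref{key}. The canonical resolution blows up these two points, the node which then appears, and the node at infinity. The resulting fibre has five components, one of which is a $(-1)$-curve. Contracting it leaves three $(-2)$-curves and a $(-3)$-curve, of multiplicities $1,2,3$ and $2$.
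\end{proof}

\begin{lemma}\label{gen5}
The group $\SL_2(\mF_5)$ has no generating pair with commutator of order $3$ or $4$, and $\Gamma_5$ has none with commutator of order $6$.
\end{lemma}
\begin{proof}
Represent the images of $h_1,h_2$ in $\PGL_2(\mF_5)$ by matrices of determinant $1$ over $\mF_{25}$. Let $x,y,z$ be the traces of $h_1,h_2,h_1h_2$. The commutator has trace $\kappa=x^2+y^2+z^2-xyz-2$, and the orders $3,4,6$ correspond to $\kappa=-1,0,1$. If $x=\pm2$, then $\kappa-2=(y\mp z)^2$.

In $\SL_2(\mF_5)$, with $\kappa=-1$ or $0$, the number $\kappa-2$ is not a square. So none of $x,y,z$ is $\pm2$. Then $h_1,h_2,h_1h_2$ have order at most $3$ in $\cA_5$, and they generate a solvable group.

In $\Gamma_5$ we may assume, after a Nielsen move, that $h_1$ is even and $h_2$ is odd. Then $x\in\mF_5$ and $y,z\in\sqrt2\,\mF_5$. Let $\kappa=1$. Squares of elements of $\sqrt2\,\mF_5$ lie in $\{0,2,3\}$, so $x\neq\pm2$. If $x=0$, then $y^2+z^2=3$ forces $yz=0$. Otherwise we may take $x=1$, and the solutions are $(y,z)/\sqrt2=\pm(1,0),\pm(0,1),\pm(1,1)$. In all cases one of $h_2$, $h_1h_2$, $h_1^{-1}h_2$ has trace $0$, so it is a transposition. Together with $h_1$, whose order in $\cS_5$ is at most $3$, it cannot generate $\cS_5$.
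\end{proof}

\begin{proposition}
If $p=5$, exactly the twenty cases of Table \emph{\ref{T2}} with $p=5$ occur.
\end{proposition}
\begin{proof}
Suppose $G\subseteq B$, and apply Lemma \ref{ab} to the character $\zeta$. In case $(A)$ we have $\zeta(\ell)\neq1$. In case $(B)$ both monodromies have type $8$, so both values of $\zeta$ lie in $\{\zeta_8,\zeta_8^3\}$, and their product is not $1$. Hence $G$ is not conjugate to a subgroup of $B$, and so $G=\SL_2(\mF_5)$ or $\Gamma_5$. In case $(B)$ the monodromies have determinant $-1$ on $W$, so $G=\Gamma_5$. Lemmas \ref{wild5} and \ref{gen5} now leave only the listed cases. We construct them.

$\bullet$ One tame point. In $\cS_5$ take $h_2=(12345)$ and $h_1=(13)(24)$, $(12)$ or $(13)$. These pairs generate $\cA_5$, $\cS_5$, $\cS_5$, with commutators of order $3$, $3$, $2$. Their lifts generate $\SL_2(\mF_5)$, $\Gamma_5$, $\Gamma_5$. By Lemma \ref{gen5} the commutators of the lifts have order $6$, $3$, $4$. Corollary \ref{cons}$(i)$ applies, since $\la h_1,h_2h_1h_2^{-1}\ra$ has order $6$ or $4$ in $\cS_5$.

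$\bullet$ Two tame points. For $(2,6')$, $(6',6')$, $(2,8)$ and $(8,8)$, attach the covers of $\mP^1$ used in Section \ref{p0} to the two $\Gamma_5$-covers just constructed. For $(6',8)$ we use the identity
\[
\frac{x^3(x-2)^2}{x-1}=1+\frac{(x+2)^3(x^2+2)}{x-1}\qquad\text{in }\mF_5(x).
\]
The Galois closure of this map is a tame $\cS_5$-cover of $\mP^1$ with monodromies of orders $6,4,3$. It lifts to a $\Gamma_5$-cover with the same branch points, because $H^2(-,\mZ_2)$ vanishes on an affine curve. After a quadratic twist the first two monodromies have types $6'$ and $8$. The third has type $3$ or $6$, and in either case Proposition \ref{patch}$(b)$ applies.

$\bullet$ Wild points. We use Corollary \ref{cons}$(ii)$. Any point of type $8$ can be replaced by $w_{40}$. For $w_{10}$ start from $G_0=Q_8$ or $D_4$, with one branch point of monodromy $\iota$. For $w_{20}$, $w'_{20}$ and $w''_{20}$ start from $G_0=\SL_2(\mF_3)$ or $D_{2,8,3}$, with one branch point of type $4$. The first choice gives $\SL_2(\mF_5)$ and the second gives $\Gamma_5$.
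\end{proof}

\subsection{The case $p=3$}\label{p3}

\begin{proposition}\label{groups3}
Let $p=3$.
\begin{itemize}
\item[$(i)$] If $g=2$, the cases that occur are $\SL_2(\mF_3)$ with $(4)$, and $\GL_2(\mF_3)$ with $(2,8)$ or $(8,8)$.
\item[$(ii)$] If $g=3$, then $F$ is the Fermat quartic and $W$ is an irreducible $G$-module. If $G\neq\PSU$, then either $\ell$ has type $4$ and $G=\mZ_3\ltimes(\mZ_4)^2$, or $\ell$ has type $7$ and $G=D_{3,7,2}$ or $\Kl$. In these three cases the cover is tame, and the first two occur.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ The cover is tame by Lemma \ref{tame23}, so some monodromy has type $4$ or $8$. By Appendix B, $G=\SL_2(\mF_3)$ or $\GL_2(\mF_3)$. Lemma \ref{ab} excludes $\GL_2(\mF_3)$ with $(4)$, since its quotient by $Q_8$ is $\cS_3$. Corollary \ref{cons}$(i)$, with $h_1\in Q_8$, gives $\SL_2(\mF_3)$. The constructions of Section \ref{p0} then give the other two cases.

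$(ii)$ The type of $\ell$ is $4$, $7$ or $8$. As $\ell\in[G,G]$, it has determinant $1$ on every $G$-submodule of $W$. No proper nonempty subsum of its exponents is an integer, so $W$ is irreducible.

Let $Q$ be the equation of $F$. The vectors $\xi$ for which $\partial_\xi Q$ is a cube form a $G$-invariant linear subspace. The equations after Table \ref{types} show that it is nonzero. So all partial derivatives are cubes, and Euler's formula gives $Q=\sum a_{ij}x_ix_j^3$. By Lang's theorem a nonsingular form of this shape is equivalent to $\sum x_i^4$; see \cite{Che}.

The maximal subgroups of $\PSU$ are two point stabilizers, $\Kl$, and $\cS_3\ltimes(\mZ_4)^2$ \cite{Atlas}. In the last two, no element of order $4$ or $7$ normalizes a subgroup of order $3$. In $\Kl$ the elements of order $4$ are conjugate to their inverses, so there $\ell$ has type $7$. If $G\subseteq\cS_3\ltimes(\mZ_4)^2$, then $\ell$ has type $4$ and lies in $(\mZ_4)^2$. The image of $G$ in $\cS_3$ is transitive, and it is abelian by Lemma \ref{ab}. The conjugates of $\ell$ generate $(\mZ_4)^2$, so $G=\mZ_3\ltimes(\mZ_4)^2$. This group and $D_{3,7,2}$ occur by Corollary \ref{cons}$(i)$, with $h_1$ in the normal subgroup of index $3$.
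\end{proof}

For the rest of this subsection $g=3$. We write $x^{(3)}$ for the vector or matrix obtained from $x$ by cubing its entries. Let $A=A_0+tA_1+\cdots$ be a $3\times3$ matrix over $R$ with $v(\det A)=1$, and consider
\[
\cY=\{x^{T}Ax^{(3)}=0\}\subset\mP^2_R.
\]
The matrix $A_0$ has rank $2$. Choose nonzero vectors $\rho,\eta$ with $\rho^TA_0=0$ and $A_0\eta^{(3)}=0$, and put
\[
\phi=A_1\eta^{(3)},\qquad\psi=A_0^T\eta.
\]
Since $v(\det A)=1$, we have $\phi\cdot\rho\neq0$.

\begin{lemma}\label{local3}
\begin{itemize}
\item[$(i)$] The special fibre is singular only at $\eta$. If $\phi\cdot\eta\neq0$, then $\cY$ is regular. Otherwise $\eta$ is a RDP of type $A_m$ with $m\geq2$, and $m\geq3$ if $\psi\in k\,\phi^{(3)}$.
\item[$(ii)$] The special fibre is a cone if and only if $\psi=0$. If $\psi\neq0$ and $\psi\cdot\rho=0$, it is the union of a line and an irreducible cubic.
\item[$(iii)$] The base change conductor of the generic fibre is $1$.
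\end{itemize}
\end{lemma}
\begin{proof}
The gradient of the special fibre is $A_0x^{(3)}$, which vanishes only at $\eta$. Putting $x=\eta+\xi$, the equation becomes
\[
t\,\big(\phi\cdot\eta+\phi\cdot\xi+O(t)+O(\xi^3)\big)+\psi\cdot\xi^{(3)}+\xi^TA_0\xi^{(3)}=0.
\]
If $\phi\cdot\eta=0$, take as local coordinates $t$, the bracket $r$, and a third function $z$. The equation is $tr+\gamma z^3+\cdots$, with $\gamma=0$ if $\psi\in k\,\phi^{(3)}$. This proves $(i)$ and the first claim of $(ii)$. For the second, in a basis $(\rho,*,\eta)$ the special fibre is $y(a_1x^3+a_2y^3+a_3y^2z)=0$ with $a_1a_3\neq0$.

Write $A=M^TM^{(3)}$ over an extension of $K$. By $(i)$, the Poincar\'e residues attached to the coordinates $x_i$ form a basis of $\Lambda$. The matrix $(\det M)M$ takes it to a basis of $W$. So $c_b=4v(\det M)=v(\det A)=1$.
\end{proof}

\begin{lemma}\label{global3}
Let $b$ be the branch point. The bundle $V$ is indecomposable with determinant $\mO_E(b)$. The surface $\hS$ is the minimal resolution of a divisor $\cY\subset\mP(V)$ defined by a section
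\[
Q\in H^0\big(E,V\otimes\mathrm{Fr}^*V\otimes\mO_E(-b)\big)
\]
whose determinant vanishes only at $b$, and simply. Conversely, for such a bundle $V$, every section with $\det Q\neq0$ gives a surface with $\chi=1$ and one branch point, whose associated bundle is $V$. In both situations
\begin{equation}\label{swan}
K_{\hS}^2=3,\qquad\mathrm{Sw}_b=4-N_b.
\end{equation}
\end{lemma}
\begin{proof}
The group $\PSU$ acts trivially on $\det W$ and fixes the Fermat form $Q$. In particular $\det V=\mO_E(b)$. The pullback to $C$ of a quotient bundle of $V$ is generically generated by $W$. So it has degree at least $0$, and in degree $0$ it comes from a quotient of the $G$-module $W$. Since $W$ is irreducible and $\deg V=1$, the bundle $V$ is indecomposable.

Let $M$ express the Fermat basis of $W$ in a basis of $\Lambda$. Then $v(\det M)=1$, and $M$ has entries in $\mathfrak m_L$ by Proposition \ref{key}. The matrix $M^TM^{(3)}$ of $Q$ has entries in $K$, hence in $tR$. After division by $t$ its determinant has valuation $4-3=1$. This gives the section.

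For any section, $\det Q$ lies in $H^0(\mO_E(b))$. If it is nonzero, the fibres over $E\setminus\{b\}$ are Fermat quartics, and we take for $C$ a component of the corresponding $\PSU$-torsor. By Lemma \ref{local3}, $\cY$ has only RDPs. By adjunction $\omega_{\cY/E}=\mO(1)$. Hence $\alpha_*\omega_{\hS/E}=V$ and $K_{\hS}^2=4-1=3$. Then \eqref{euler} gives $9=N_b+5+\mathrm{Sw}_b$.
\end{proof}

For the tame types $4$, $7$, $8$ the local equations of $\cY$ are
\[
x^4+y^4+tz^4,\qquad x^3y+y^3z+tz^3x,\qquad z^4+x^3y+txy^3.
\]
So the special fibre is respectively a cone, a line plus a cubic, and an irreducible curve.

\begin{lemma}\label{wild3}
A wild branch point has one of the following four sets of invariants.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\emph{Name}&$n$&$|P|$&\emph{Lower breaks}&$\mathrm{Sw}_b$&\emph{Different exponent}\\ \hline\hline
$w_{24}$&$8$&$3$&$4$&$3$&$31$\\
$w_{108}$&$4$&$27$&$1,\ 4$&$2$&$139$\\
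$w_{216}$&$8$&$27$&$1,\ 4$&$1$&$247$\\
$w'_{216}$&$8$&$27$&$1,\ 28$&$3$&$295$\\ \hline
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
The group $P$ fixes a unique point of $F$, so $I$ lies in its stabilizer $\mZ_8\ltimes U$. Here $U$ is nonabelian of order $27$, and its centre $Z$ has $F/Z\cong\mP^1$. Thus $n=4$ or $8$. The element $\ell$ acts irreducibly and with order $n$ on $U/Z\cong\mF_9$, and with order $n/4$ on $Z$. So the only nontrivial wild ramification groups that can appear are $U$ and $Z$.

Let $m_2$ be the break of $Z$ and, if $P=U$, let $m_1<m_2$ be that of $U/Z$. The breaks are prime to $3$ and congruent modulo $3$, and $\ell$ acts on $I_i/I_{i+1}$ with order $n/\gcd(n,i)$ \cite[Chapter IV]{Se79}. Hence $m_1$ is odd and $\gcd(n,m_2)=4$.

By \eqref{swan}, $\mathrm{Sw}_b\leq3$. If $P=Z$, this says $6m_2/n\leq3$, so $(n,m_2)=(8,4)$. If $P=U$, it says $2(8m_1+m_2)/(3n)\leq3$. So $m_1=1$, and $(n,m_2)$ is $(4,4)$, $(8,4)$ or $(8,28)$.
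\end{proof}

We now write down all the sections $Q$ when $E$ is ordinary. Over $\mC$, quartic bundles in $\mP(V)$ are the surfaces of Catanese and Ciliberto \cite{CaCi93}, and the device of splitting $V$ on a triple cover is used in \cite{Is06}.

Let $\pi\colon E'\to E$ be the unique \'etale cyclic triple cover, and let $\pi^*b=P_0+P_1+P_2$. Choose cyclically permuted functions $u_j$ with divisors $3P_j-\pi^*b$. Their sum and their product are constant, so $E'$ is the curve
\[
u_0u_1u_2=1,\qquad u_0+u_1+u_2=\lambda.
\]
Every $\lambda\neq0$ occurs. With origin $b$, the map $-1_E$ is induced by exchanging $u_1$ and $u_2$.

By Atiyah's classification \cite{At57} we have $V=\pi_*\mO(P_0)$, so $\pi^*V=\bigoplus\mO(P_i)$. Let $x_i$ be the canonical section of $\mO(P_i)$. The space $H^0(P_i+3P_j-\pi^*b)$ is spanned by $u_j^{-1}$. Hence the sections are
\[
Q=\sum_{i,j\in\mZ_3}c_{j-i}\,u_j^{-1}x_ix_j^3,\qquad c=(c_0,c_1,c_2)\in k^3.
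\]

At $P_0$ take $t=u_1^{-1}$. Then $u_2=-\epsilon/t$ and $u_0=-t^2/\epsilon$, with $\epsilon=1-\lambda t+O(t^3)$. In the frame $(x_0/t,x_1,x_2)$ the matrix of $Q/t$ is
\[
A=\begin{pmatrix}t&&\\&1&\\&&1\end{pmatrix}
\begin{pmatrix}c_0&c_1&c_2\\c_2&c_0&c_1\\c_1&c_2&c_0\end{pmatrix}
\begin{pmatrix}-\epsilon&&\\&1&\\&&-\epsilon^{-1}\end{pmatrix}.
\]
Put $\delta=(c_0+c_1+c_2)^3$ and $d_i=c_i^2-c_{i+1}c_{i+2}$. The middle matrix has determinant $\delta$, which we assume nonzero, and it sends $(d_0,d_1,d_2)$ to $(\delta,0,0)$. It follows that
\begin{equation}\label{data}
\begin{split}
\rho&=(1,0,0),\qquad\eta^{(3)}=(-d_0,\ d_1,\ -d_2),\\
\phi&=\big(\delta,\ \lambda(c_1d_2-c_2d_0),\ \lambda(c_0d_2-c_1d_0)\big),\\
\psi&=\big(-c_2\eta_1-c_1\eta_2,\ c_0\eta_1+c_2\eta_2,\ -c_1\eta_1-c_0\eta_2\big).
\end{split}
\end{equation}

\begin{proposition}
In characteristic $3$ the group $\Kl$ occurs with type $7$. The group $\PSU$ occurs exactly with the types $7$, $8$, $w_{24}$, $w_{108}$, $w_{216}$, $w'_{216}$.
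\end{proposition}
\begin{proof}
$\bullet$ Type $4$. A tame cover deforms, so we may assume that $E$ is ordinary. The special fibre is a cone, so $\eta$ is proportional to $\rho$. This means $d_1=d_2=0$, hence $c_1=c_2=0$. Then $Q$ is diagonal over $E'$, and $G$ has an abelian subgroup of index at most $3$. So $G\neq\PSU$.

$\bullet$ Type $8$. Take $c=(1,1,-1)$ and $\lambda=-1$. Then $\eta=(1,-1,0)$ and $\phi=(1,1,-1)=-\psi$. By Lemma \ref{local3}$(i)$ the resolution has at least three exceptional curves. By \eqref{swan}, $b$ is tame and the special fibre of $\cY$ is irreducible. So the type is $8$, and $G=\PSU$ by Proposition \ref{groups3}.

$\bullet$ Types $7$ and $w_{108}$. Take $c=(c_0,1,r)$. By \eqref{data}, $\psi\cdot\rho=0$ means $\eta_2=-r\eta_1$, that is $d_2=r^3d_1$. This holds on the two curves
\[
\Sigma_1\colon\ r=1,\qquad\qquad\Sigma_2\colon\ c_0=\frac{r^2}{1+r+r^2+r^3}.
\]
Choose a general point of either curve. There $r\,\delta\,d_0d_1d_2\neq0$, so the special fibre is a line plus a cubic. Moreover
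\[
\phi\cdot\eta=\delta\,\eta_0+\lambda\,\eta_1d_1d_2,
\]
which vanishes for exactly one value $\lambda_0\neq0$. If $\lambda\neq\lambda_0$, then $N_b=2$ and $\mathrm{Sw}_b=2$, so we obtain $w_{108}$ and $G=\PSU$. If $\lambda=\lambda_0$, then $N_b\geq4$, so $b$ is tame of type $7$. We now determine $G$ in this case.

If $G=D_{3,7,2}$, then $C/\mZ_7=E'$. The eigenlines of $\mZ_7$ split $\pi^*V$, necessarily into the $\mO(P_i)$, and in these coordinates $Q$ has only three monomials. This contradicts $c_1c_2\neq0$. So $G$ is $\Kl$ or $\PSU$.

Exchanging $u_1$ and $u_2$ exchanges $c_1$ and $c_2$. On $\Sigma_1$, therefore, $-1_E$ lifts to an involution of $\cY$. The $\PSU$-torsor then descends to $E/\pm1=\mP^1$. It is tame, and has inertia of order at most $2$ at three of the four branch points. Since $\PSU$ is not generated by three involutions \cite{Wa78}, the torsor is disconnected. Hence $G=\Kl$.

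On $\Sigma_2$, suppose $G=\Kl$. By Lemma \ref{sym}, $\cY$ is isomorphic over $E$ to its pullback by $-1_E$. Such an isomorphism is induced by an automorphism of $V$, which is a scalar. So $(c_0,1,r)$ and $(c_0,r,1)$ are proportional, which is false. Hence $G=\PSU$.

$\bullet$ Types $w_{24}$, $w_{216}$, $w'_{216}$. Consider the local models
\[
z^4+x^3+t(x+\beta_1z+\beta_0)=0,\qquad(\beta_0,\beta_1)=(1,0),\ (0,1),\ (1,1).
\]
They have $v(\det A)=1$, so $c_b=1$. Putting $z=t^{3/8}z_1$ and $x=t^{1/2}x_1$ gives
\[
z_1^4+x_1^3+x_1+\beta_1t^{-1/8}z_1+\beta_0t^{-1/2}=0.
\]
The last two terms are removed by a substitution $z_1\mapsto z_1-\theta^3$, $x_1\mapsto x_1+\theta z_1+\theta'$. Here $\theta^9-\theta=\beta_1t^{-1/8}$, and $\theta'$ satisfies an Artin--Schreier equation, which is $\theta'^3+\theta'=-t^{-1/2}$ in the first model if we take $\theta=0$. So $n=8$, and $\ell$ has type $8$ by Proposition \ref{key}. Moreover $|P|=3$ in the first model, and $|P|\geq9$ in the others.

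By Corollary \ref{cons}$(ii)$ we can insert each model in the $\PSU$-cover of type $8$. The first gives $w_{24}$. The second has a singular total space, so $\mathrm{Sw}_b<3$ and it gives $w_{216}$. The third is regular with irreducible special fibre, so $\mathrm{Sw}_b=3$ and it gives $w'_{216}$.
\end{proof}

\subsection{The case $p=2$}\label{p2}

\begin{lemma}\label{aut2}
Let $p=2$ and let $G$ act faithfully on a curve $D$ of genus $3$. Assume that $[G,G]$ contains an element of order $3$ or $7$.
\begin{itemize}
\item[$(i)$] If $D$ is hyperelliptic, then it has an equation $y^2+y=\gamma(x^3+x^{-3})$, its $2$-rank is $1$, and $G=\cS_3$ or $D_6$.
\item[$(ii)$] Otherwise $G$ is isomorphic to a subgroup of $\GL_3(\mF_2)\cong\Kl$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ The image of $G$ in $\PGL_2(k)$ has no fixed point, since its derived group is not a $2$-group. By Dickson's list it is either $D_m$ with $m\geq3$ odd, or $\SL_2(\mF_{2^e})$ with $e\geq2$. It preserves the branch divisor, which has degree $4$. So it is $D_m$, and the divisor is twice the orbit $\{0,\infty\}$. Thus $D$ is given by $y^2+y=\gamma_3x^3+\gamma_1x+\gamma_{-1}x^{-1}+\gamma_{-3}x^{-3}$. Invariance under rotations gives $m=3$ and $\gamma_{\pm1}=0$. The preimage of $D_3$ in $\mathrm{Aut}(D)$ is $\cS_3\times\la\iota\ra=D_6$. The $2$-rank is $1$ by the Deuring--Shafarevich formula.

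$(ii)$ The group acts faithfully on $H^0(\omega_D)$ and preserves its decomposition into the semisimple and the nilpotent part of the Cartier operator. On the first it preserves an $\mF_2$-structure. The kernel of the Cartier operator is the space of sections of a theta characteristic \cite{StVo87}, so it has dimension at most $1$. Hence $G$ preserves a complete flag in the nilpotent part. Since $[G,G]$ is not a $2$-group, the semisimple part has dimension at least $2$. If it has dimension $3$ we are done.

Otherwise $G\subset\GL_2(\mF_2)\times k^*$, so $G=\cS_3\times\mZ_m$ with $m$ odd. The factor $\mZ_m$ preserves the fibres of a projection from a point, so $m\leq4$. By the Riemann--Hurwitz formula $(\mZ_3)^2$ does not act in genus $3$. Hence $G=\cS_3$.
\end{proof}

\begin{proposition}
If $p=2$, there is one branch point, tame of type $3$. The cases that occur are $G=\cS_3$ with $g=2$ or $3$, and $G=\Kl$ with $g=3$.
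\end{proposition}
\begin{proof}
By Proposition \ref{structure} there is one branch point, and $\ell$ has type $3$ or $7$.

$\bullet$ Type $7$. Since $|G|$ is even, Lemma \ref{aut2} gives $G=\Kl$. The cover is tame, because $\ell$ normalizes no nontrivial $2$-subgroup. By Lemma \ref{sym} it descends to a $G$-cover of $E/\pm1=\mP^1$. As $G$ has no subgroup of order $14$, the inertia group under $b$ is $\mZ_7$. The map $E\to\mP^1$ has at most one other branch point, and there its different exponent is $2$. Consider the subcover of degree $7$ of $\mP^1$, on whose sheets an involution acts as a product of two transpositions. Its different has degree at most $6+2\cdot2=10$. The Riemann--Hurwitz formula requires at least $12$, a contradiction.

$\bullet$ Type $3$. The cover is tame by Proposition \ref{structure} and Lemma \ref{tame23}. By Appendix B and Lemma \ref{aut2}, $G$ is $\cS_3$ or $D_6$, or else $g=3$ and $G$ is $\cS_4$ or $\Kl$. Lemma \ref{ab} excludes $D_6$, whose quotient by $\mZ_3$ is $(\mZ_2)^2$.

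Suppose $G=\cS_4$, and let $D$ be the quotient of $C$ by the normal subgroup $(\mZ_2)^2$. It has genus $3$, and its $2$-rank is at least $2$ because $C\to D$ is \'etale. The group $\cS_3$ acts on $D$, and its involutions act freely. An involution of a plane quartic fixes a line pointwise, so it has fixed points on the curve. Hence $D$ is hyperelliptic, which contradicts Lemma \ref{aut2}$(i)$.

The group $\cS_3$ acts with rational quotient on the curves of genus $2$ with automorphism group $D_6$. It also acts on $y^2+y=x^3+x^{-3}$, fixing $y$. The cover of $E$ is given by Corollary \ref{cons}$(i)$, with $h_1$ of order $3$.

The group $\Kl$ acts on the Klein quartic. To construct $C$, consider the elliptic curves $y^2+xy+sy=x^3$, with discriminant $s^3(1-27s)$. Over $\mC$ this family has monodromy group $\Gamma_1(3)$ and singular fibres $I_3$, $I_1$, $IV^*$. Its $7$-torsion defines a $\Kl$-cover of the $s$-line, with monodromies conjugate to $u^3$, to $u$, and to an element of order $3$, where $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Over $\mZ[\frac1{21},\zeta_7]$ this cover is \'etale outside the three disjoint sections $0$, $\frac1{27}$, $\infty$. By Abhyankar's lemma \cite[XIII]{SGA1}, its reduction in characteristic $2$ is connected and tame, with the same monodromies. Since $-3$ is a square modulo $7$, the element $u^3$ is conjugate to $u^{-1}$. So Proposition \ref{patch}$(a)$ applies, with $H=G$.
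\end{proof}

\subsection{End of the proof}

In the tame cases, Table \ref{types} shows that $T$ has a singularity which is not a RDP.

In the wild cases, the fibre of $S$ over a wild point has a component of multiplicity $|I|\geq10$. The fibres of $\hS$ described in Lemmas \ref{wild5} and \ref{local3} have multiplicities at most $3$. So $S$ is not minimal. If $T$ had only RDPs, then $K_S$ would be the pullback of the ample divisor $K_T$, and $S$ would be minimal. Hence all the surfaces we have constructed satisfy the hypotheses, and the Theorem is proved. \qed

\begin{remark}\label{pg}
If $S$ is of general type with $p_g=q=1$, then $\chi(\mO_S)\leq1$, because $h^1(\mO_S)\geq q$. Also $\chi(\mO_S)>0$ by \eqref{chi} and Proposition \ref{key}. So $\chi(\mO_S)=1$.

Conversely, the surfaces of the Theorem have $p_g=h^1(\mO_S)=1+h^0(V^\vee)$, and a section of $V^\vee$ is a $G$-invariant vector of $W^\vee$. It vanishes if some $F/I$ is rational, by Proposition \ref{key}. For $g=3$ and type $3$ we have $h^0(V^\vee)=\dim(W^\vee)^G$. This is zero if $p\nmid|G|$ or $G\supseteq\Kl$, and it is $1$ for $G=\cS_3$ and $p=2$. So $p_g=1$ in every case except the first row of Table \ref{T1} in characteristic $2$. There $p_g=2$ and the Picard scheme is not reduced.
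\end{remark}

\begin{remark}
The proof of Proposition \ref{structure} gives $g\leq5$ also when $T$ has at worst RDPs. For $p\geq13$ this implies $p\nmid|G|$, so the lists for diagonal actions in \cite{CarPol} and \cite{Pol09} remain valid. That situation lies outside our Theorem, and we have not classified it for $p\leq11$.
\end{remark}

\section*{Appendix $A$}

We list the branching indices of all cyclic actions with rational quotient in genus $2$, $3$ and $4$, with the possible values of $|\sigma|$, where $\sigma=\sum s(q_i,n_i)$. By \eqref{age}, the ages of $\ell$ and $\ell^{-1}$ are $g/2\pm|\sigma|$. The values follow from the reciprocity law $s(a,b)+s(b,a)=\frac{a^2+b^2+1}{12ab}-\frac14$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l||c|l|l|}
\hline
$g$&Indices&$|\sigma|$&$g$&Indices&$|\sigma|$\\ \hline\hline
$2$&$(2^6),(3^4),(2^2,4^2),(2^2,3^2)$&$0$&$3$&$(2,12^2)$&$\frac34$\\
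$2$&$(5^3)$&$\frac15,\frac25$&$3$&$(3,4,12)$&$\frac16,\frac56$\\
$2$&$(3,6^2),(2,8^2)$&$\frac12$&$3$&$(2,7,14)$&$\frac27,\frac47,\frac67$\\
$2$&$(2,5,10)$&$\frac15,\frac35$&$4$&$r\geq4$&$\leq\frac78$\\
$3$&$(2^8),(2^2,6^2)$&$0$&$4$&$(9^3)$&$\frac29,\frac49,\frac89$\\
$3$&$(3^5),(2,3^2,6)$&$\frac16$&$4$&$(5,10^2)$&$0,\frac35,\frac45,1$\\
$3$&$(2^3,4^2)$&$\frac14$&$4$&$(3,12^2)$&$\frac56$\\
$3$&$(4^4)$&$0,\frac12$&$4$&$(4,6,12)$&$\frac5{12},\frac{11}{12}$\\
$3$&$(7^3)$&$\frac1{14},\frac3{14},\frac12,\frac9{14}$&$4$&$(3,5,15)$&$\frac2{15},\frac4{15},\frac8{15},\frac{16}{15}$\\
$3$&$(4,8^2)$&$\frac14,\frac12,\frac34$&$4$&$(2,16^2)$&$0,1$\\
$3$&$(3,9^2)$&$\frac1{18},\frac{11}{18},\frac{13}{18}$&$4$&$(2,9,18)$&$\frac29,\frac49,\frac{10}9$\\ \hline
\end{tabular}
\end{center}

In genus $4$ the cases with $r\geq4$ are $(2^{10})$, $(3^6)$, $(2^4,4^2)$, $(2,4^4)$, $(5^4)$, $(2,6^3)$, $(3^2,6^2)$, $(2^3,3,6)$, $(2^2,3^3)$, $(2^2,8^2)$ and $(2^2,5^2)$. For them the bound $|\sigma|\leq\sum s(1,n_i)$ is enough.

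\section*{Appendix $B$}

We recall from Igusa \cite{Ig60} the automorphism groups of the curves of genus $2$.

If $p\neq2$ they are $\mZ_2$, $(\mZ_2)^2$, $D_4$, $D_6$, together with the following groups of special curves: $G(24,8)$ for $y^2=x^6+1$ if $p\neq3,5$; $\;\mZ_{10}$ for $y^2=x^5+1$ if $p\neq5$; and, for $y^2=x^5-x$, the group $\GL_2(\mF_3)$ if $p\neq5$ and $\Gamma_5$ if $p=5$. For $p=3$, an automorphism of order $3$ has two fixed points, each with break $1$.

If $p=2$ they are $\mZ_2$, $(\mZ_2)^2$, $D_6$, and two groups of orders $32$ and $160$. The curves with group $D_6$ are ordinary, so $\iota$ has three fixed points on them, each with break $1$.

\begin{thebibliography}{CarPol09}

\bibitem[Ar75]{Ar75} M. Artin: Wildly ramified $\mZ/2$ actions in dimension two, \emph{Proc. Amer. Math. Soc.} \textbf{52} (1975), 60--64.

\bibitem[At57]{At57} M. F. Atiyah: Vector bundles over an elliptic curve, \emph{Proc. London Math. Soc.} \textbf{7} (1957), 414--452.

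\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson: \emph{Atlas of finite groups}, Oxford University Press 1985.

\bibitem[BeMa05]{BeMa05} J. Bertin, S. Maugeais: D\'eformations \'equivariantes des courbes semistables, \emph{Ann. Inst. Fourier} \textbf{55} (2005), 1905--1941.

\bibitem[CarPol09]{CarPol} G. Carnovale, F. Polizzi: The classification of surfaces with $p_g=q=1$ isogenous to a product of curves, \emph{Adv. Geom.} \textbf{9} (2009), 233--256.

\bibitem[CaCi93]{CaCi93} F. Catanese, C. Ciliberto: Symmetric products of elliptic curves and surfaces of general type with $p_g=q=1$, \emph{J. Algebraic Geom.} \textbf{2} (1993), 389--411.

\bibitem[Cha00]{Cha00} C.-L. Chai: N\'eron models for semiabelian varieties: congruence and change of base field, \emph{Asian J. Math.} \textbf{4} (2000), 715--736.

\bibitem[ChKa13]{ChKa} C.-L. Chai, C. Kappen: A refinement of the Artin conductor and the base change conductor, arXiv:1303.0423.

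\bibitem[Che23]{Che} R. Cheng: $q$-bic forms, arXiv:2301.09929.

\bibitem[Do72]{Do72} I. Dolgachev: The Euler characteristic of a family of algebraic varieties, \emph{Math. USSR Sbornik} \textbf{18} (1972), 303--319.

\bibitem[Ed92]{Ed92} B. Edixhoven: N\'eron models and tame ramification, \emph{Compositio Math.} \textbf{81} (1992), 291--306.

\bibitem[EHN24]{EHN} D. Eriksson, L. H. Halle, J. Nicaise: Base change conductors through intersection theory and quotient singularities, arXiv:2410.15370.

\bibitem[Fa26]{Fa26} F. Fallucca: A minimality criterion for surfaces of general type with applications to product-quotient surfaces, arXiv:2608.19461.

\bibitem[FrPi13]{FrPi} D. Frapporti, R. Pignatelli: Mixed quasi-\'etale quotients with arbitrary singularities, arXiv:1302.3717.

\bibitem[HaSt99]{HaSt99} D. Harbater, K. Stevenson: Patching and thickening problems, \emph{J. Algebra} \textbf{212} (1999), 272--304.

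\bibitem[Ig60]{Ig60} J. Igusa: Arithmetic variety of moduli for genus two, \emph{Ann. of Math.} \textbf{72} (1960), 612--649.

\bibitem[Is06]{Is06} H. Ishida: Catanese--Ciliberto surfaces of fiber genus three with unique singular fiber, \emph{Tohoku Math. J.} \textbf{58} (2006), 33--69.

\bibitem[Ka86]{Ka86} N. M. Katz: Local-to-global extensions of representations of fundamental groups, \emph{Ann. Inst. Fourier} \textbf{36} (1986), 69--106.

\bibitem[LLR04]{LLR04} Q. Liu, D. Lorenzini, M. Raynaud: N\'eron models, Lie algebras, and reduction of curves of genus one, \emph{Invent. Math.} \textbf{157} (2004), 455--518.

\bibitem[MP10]{MP10} E. Mistretta, F. Polizzi: Standard isotrivial fibrations with $p_g=q=1$. II, \emph{J. Pure Appl. Algebra} \textbf{214} (2010), 344--369; arXiv:0805.1424.

\bibitem[ObWe18]{ObWe} A. Obus, S. Wewers: Explicit resolution of weak wild quotient singularities on arithmetic surfaces, arXiv:1805.09709.

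\bibitem[Pol09]{Pol09} F. Polizzi: Standard isotrivial fibrations with $p_g=q=1$, \emph{J. Algebra} \textbf{321} (2009), 1600--1631.

\bibitem[Pol10]{Pol10} F. Polizzi: Numerical properties of isotrivial fibrations, \emph{Geom. Dedicata} \textbf{147} (2010), 323--355.

\bibitem[Ra70]{Ra70} M. Raynaud: Sp\'ecialisation du foncteur de Picard, \emph{Publ. Math. IH\'ES} \textbf{38} (1970), 27--76.

\bibitem[Ro70]{Ro70} P. Roquette: Absch\"atzung der Automorphismenanzahl von Funktionenk\"orpern bei Primzahlcharakteristik, \emph{Math. Z.} \textbf{117} (1970), 157--163.

\bibitem[Se79]{Se79} J.-P. Serre: \emph{Local fields}, Graduate Texts in Mathematics \textbf{67}, Springer 1979.

\bibitem[SGA1]{SGA1} A. Grothendieck: \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Mathematics \textbf{224}, Springer 1971.

\bibitem[SSZ18]{SSZ18} H. Sun, X. Sun, M. Zhou: Remarks on Xiao's approach of slope inequalities, \emph{Asian J. Math.} \textbf{22} (2018); arXiv:1608.03406.

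\bibitem[StVo87]{StVo87} K.-O. St\"ohr, J. F. Voloch: A formula for the Cartier operator on plane algebraic curves, \emph{J. Reine Angew. Math.} \textbf{377} (1987), 49--64.

\bibitem[Wa78]{Wa78} A. Wagner: The minimal number of involutions generating some finite three-dimensional groups, \emph{Boll. Un. Mat. Ital. A} (5) \textbf{15} (1978), 431--439.

\end{thebibliography}
\end{document}
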